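\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Hi}{\operatorname{Hilb}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\ov}{\overline}

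\begin{document}

\title[Formats and components of the Hilbert scheme]
{Families of schemes in a given format and the components of the Hilbert scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Determinantal schemes are obtained by substituting forms into a fixed weighted
homogeneous ideal, or format. We prove that, in characteristic zero and in
enough variables, the general member of every component of the Hilbert scheme
arises in this way. Consider the subschemes of $\PP^n$ whose ideal has at most
$a$ generators and $b$ first syzygies, all of degree at most $e$. For
$n>(ea(b+1))^{2^{e-1}}$, the components of $\Hi(\PP^n)$ containing such a
scheme are in bijection with a finite set, independent of $n$, of families of
minimal non-extendable formats. We compute the dimension of each component and
determine exactly when it is generically smooth.
\end{abstract}

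\maketitle

\section{Introduction}

This paper is concerned with closed subschemes of $\PP^n$ whose equations come
from a fixed model by substitution. A \emph{format} is a homogeneous ideal $J$
in a polynomial ring $S=k[y_1,\dots,y_r]$ whose variables have arbitrary
positive degrees. A scheme $X\subset\PP^n$ is a \emph{regular pull-back} of $J$
if its ideal is obtained from $J$ by replacing the $y_i$ with forms of the same
degrees, in such a way that a free resolution of $S/J$ remains exact. Formats
may have moduli. Given an irreducible component $\cT$ of the scheme $\Hi_S$ of
homogeneous ideals of $S$, we denote by $W_n(\cT)\subset\Hi(\PP^n)$ the locus
of regular pull-backs of members of $\cT$. The basic example is the locus of
standard determinantal schemes, where $J$ is the ideal of maximal minors of a
generic matrix.

\vskip 2mm We address four problems. The first three were posed for
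determinantal schemes by Kleppe and Mir\'o-Roig \cite{KM05,KM11}.
\begin{itemize}
\item[(1)] What is the dimension of $W_n(\cT)$?
\item[(2)] When is $\ov{W_n(\cT)}$ an irreducible component of $\Hi(\PP^n)$?
\item[(3)] When is this component generically smooth?
\item[(4)] Which components of $\Hi(\PP^n)$ are obtained from formats that do
not depend on $n$?
\end{itemize}

Ellingsrud \cite{El} answered these questions for arithmetically
Cohen--Macaulay (ACM) schemes of codimension $2$, where the Hilbert--Burch
theorem provides the format. The Gorenstein case of codimension $3$ is similar
\cite{KM98}. For maximal minors in higher codimension, (1)--(3) were studied in
\cite{KMMNP,KM05,KM11}, and the two conjectures of \cite{KM11} were proved for
schemes of positive dimension in \cite{K14}; see also \cite{FF}. Smaller minors
are treated in \cite{KM23}. Other formats have been used in deformation theory
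\cite{He,St} and to construct varieties; our terminology is adapted from
\cite{BKZ}, which follows Reid. In all these works the format is known in
advance. No general structure theorem is available for ACM schemes of
codimension $3$ or more.

\vskip 2mm We solve (1)--(3) for an arbitrary format as soon as $n>r$, and we
show that for large $n$ the answer to (4) is: all of them. We say that a
homogeneous ideal has \emph{type} $(a,b,e)$ if it has at most $a$ minimal
generators and at most $b$ minimal first syzygies, all of degree at most $e$.
Informally, a format is \emph{minimal} if none of its variables is superfluous,
and \emph{non-extendable} if it is a hyperplane section only of the cone over
itself (Definition~\ref{def}). We write $\Theta_J$ and $T^1_J$ for the image
and the cokernel of the natural map $\Der_k(S)\to\Hom_S(J,S/J)$.

\begin{theorem}\label{main}
Fix $a,e\ge1$ and $b\ge0$, and set $\rho=(ea(b+1))^{2^{e-1}}$. Let $\fF$ be the
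set of pairs $(S,\cT)$ such that the general $J\in\cT$ is minimal,
non-extendable and of type $(a,b,e)$. Then $\fF$ is finite, the rings $S$
occurring in it have at most $\rho$ variables, and for every $n>\rho$ the
following hold.
\begin{itemize}
\item[(i)] The map $(S,\cT)\mapsto\ov{W_n(\cT)}$ is a bijection from $\fF$ onto
the set of irreducible components of $\Hi(\PP^n)$ which contain a scheme $X$
with $I_X$ of type $(a,b,e)$.
\item[(ii)] For $(S,\cT)\in\fF$ and a general $J\in\cT$, define integers
$\theta_j$ by
\[
\sum_j\theta_jt^{-j}=\prod_{i=1}^r(1-t^{\deg y_i})\cdot
\sum_j\dim(\Theta_J)_j\,t^j ,
\]
and let $\delta=\dim\cT-\dim(\Theta_J)_0$ be the number of moduli of $\cT$.
Then
\begin{equation}\label{dimformula}
\dim W_n(\cT)=\delta+\sum_{j\ge0}\theta_j\binom{n+j}{n}.
\end{equation}
\item[(iii)] $\Hi(\PP^n)$ is generically smooth along $W_n(\cT)$ if and only if
$\Hi_S$ is generically smooth along $\cT$ and $(T^1_J)_{<0}=0$ for a general
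$J\in\cT$.
\end{itemize}
\end{theorem}

The schemes need not be reduced, equidimensional or ACM. In the stated range,
the number of components and their generic smoothness do not depend on $n$, and
each component has a structure theorem for its general member, with a unique
minimal format. The theorem covers all ACM schemes of codimension $c$ and
degree $d$ once $n>(cd)^{3\cdot2^d}$ (Corollary~\ref{acm}). It also covers all
varieties of given degree and codimension for $n\gg0$ (Corollary~\ref{var}). It
does not list the non-extendable formats, and it says nothing about small $n$,
where (i) can fail (Example~\ref{quartic}).

The closest general result is the theorem of Ananyan and Hochster \cite{AH}:
any $N$ forms of degree at most $e$ lie in a subalgebra generated by a regular
sequence of bounded length. From it, or from the theory of
$\mathbf{GL}$-varieties \cite{BDES,CDD}, one can extract qualitative statements,
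such as the boundedness of the number of components and the eventual
polynomiality of their dimensions. The bound of \cite{AH} is not explicit in
general, and the one quoted there for quadrics is already exponential in $N$.
What Theorem~\ref{main} adds is the intrinsic classification, the formula, the
smoothness criterion, and a threshold which is polynomial in $a$ and $b$. Its
proof does not use \cite{AH}.

\vskip 2mm The proof has two steps. In Section~\ref{exist} we show that a
subalgebra generated by $N$ forms factors through a polynomial ring in
polynomially many variables (Theorem~\ref{factor}). The bound is small because
we do not ask the new variables to map to a regular sequence. Applied to the
entries of a presentation of $I_X$, this gives a format for $X$. In
Section~\ref{smooth} we use a rescaling argument to show that an arc in the
Hilbert scheme which leaves a format produces a non-trivial extension of that
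format (Proposition~\ref{arc}). This gives the answer to (2) and the uniqueness
of the format. We finish with examples and two questions.

\vskip 2mm\noindent{\bf Notation:} The field $k$ is algebraically closed of
characteristic zero, $R=k[x_0,\dots,x_n]$ is standard graded, and
$D=k[[\lambda]]$ with $\deg\lambda=0$. A \emph{weighted polynomial ring} has
finitely many variables, all of positive degree; we fix one such ring in each
isomorphism class. Ring homomorphisms are graded, and formats are proper
nonzero ideals. We denote by $\Hi(\PP^n)$ the union of the Hilbert schemes for
all Hilbert polynomials, by $I_X$ the saturated ideal of $X$, and by $\cN_X$
its normal sheaf. A property holds for a \emph{general} point of an irreducible
set if it holds on a dense open subset.

\section{Preliminaries}

In this section we collect the facts on pull-backs and deformations that we
need. Let $S=k[y_1,\dots,y_r]$ be a weighted polynomial ring, let $J\subset S$
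be a format, and put $N_J=\Hom_S(J,S/J)$, so that $T^1_J=N_J/\Theta_J$.

By \cite{HS}, the homogeneous ideals of $S$ with a given Hilbert function are
parameterized by a projective scheme. We let $\Hi_S$ be the disjoint union of
these schemes, and we give its irreducible components the reduced structure.
The tangent space to $\Hi_S$ at $J$ is $(N_J)_0$, and the tangent space to the
orbit of $J$ under $\Aut(S)$ is $(\Theta_J)_0$. The group $\Aut(S)$ is open in
an affine space. Hence it is connected and preserves every component of
$\Hi_S$. Having type $(a,b,e)$ is an open condition, by semicontinuity of
graded Betti numbers. We also recall that the open subscheme of $\Hi_R$ where
$\depth R/I\ge2$ is an open subscheme of $\Hi(\PP^n)$, cf.\ \cite{El}.

\vskip 2mm For a homomorphism $\varphi:S\to R$ we write $J^\varphi=\varphi(J)R$.
We call $J^\varphi$ a \emph{regular pull-back} of $J$ if $\Tor_i^S(S/J,R)=0$
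for all $i>0$. In that case $J$ and $J^\varphi$ have the same graded Betti
numbers. In particular $\depth R/J^\varphi\ge n+1-r$.

\begin{lemma}\label{regular}
{\rm(i)} If $\Tor_1^S(S/J,R)=0$, then $J^\varphi$ is a regular pull-back.

{\rm(ii)} Let $\cT$ be a component of $\Hi_S$. The pairs $(J,\varphi)$ for
which $J^\varphi$ is a regular pull-back form an open subset $U$ of
$\cT\times\bigoplus_iR_{\deg y_i}$, and $(J,\varphi)\mapsto J^\varphi$ is a
morphism $\pi:U\to\Hi_R$.
\end{lemma}

\begin{proof}
The module $\Tor_i^S(S/J,R)$ is the $i$-th Koszul homology of the homogeneous
sequence $y_1-\varphi(y_1),\dots,y_r-\varphi(y_r)$ on $(S/J)\otimes_kR$. If the
first homology vanishes, the sequence is regular, which proves (i). In a flat
family, the locus where a sequence is regular on the fibres is open, and the
quotient is flat there \cite[11.3.8]{EGA}. For graded rings both properties can
be tested at the vertex. This proves (ii).
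\end{proof}

For $n>r$ we set $W_n(\cT)=\pi(U)$. It is an irreducible constructible subset
of $\Hi(\PP^n)$.

We call a homomorphism $\varphi:S\to P$ of weighted polynomial rings
\emph{admissible} if $\varphi(y_1),\dots,\varphi(y_r)$ is a regular sequence
and $\ov P:=P/(\varphi(y_1),\dots,\varphi(y_r))$ is reduced. By Bertini's
theorem, a general $\varphi:S\to R$ is admissible when $n>r$, and $\ov R$ is
then a domain of dimension at least $2$. If $\varphi$ is admissible, any
homogeneous lifting $(g_\gamma)$ of a $k$-basis of $\ov P$ is an $S$-basis of
$P$. We always take $g_0=1$ and write $|\gamma|=\deg g_\gamma$, so that
$|\gamma|>0$ for $\gamma\ne0$. For a graded $S$-module $M$ we have
\begin{equation}\label{basis}
(M\otimes_SP)_0=\bigoplus_\gamma M_{-|\gamma|}\otimes g_\gamma .
\end{equation}

\vskip 2mm We describe deformations by means of presentations. Let
\[
\bigoplus_jS(-d'_j)\stackrel{\psi}{\longrightarrow}\bigoplus_iS(-d_i)
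\stackrel{u}{\longrightarrow}S
\]
be the beginning of a minimal free resolution of $S/J$, and put $p=(u,\psi)$.
Set
\[
F=\bigoplus_iS(d_i)\oplus\bigoplus_{i,j}S(d'_j-d_i).
\]
If $C$ is a graded $S$-algebra, the elements of $(F\otimes_SC)_0$ are the pairs
$(u',\psi')$ of matrices over $C$ of the same sizes and degrees as $(u,\psi)$.
For such a pair we write $Q(u',\psi')=u'\psi'$. Changes of basis act by
$(u',\psi')\cdot(A,B)=(u'A,A^{-1}\psi'B)$. They preserve the equation $Q=0$ and
the ideal generated by the entries of $u'$.

We will repeatedly use the criterion for flatness by lifting of relations
\cite[Part~1, \S3]{Ar}. It says that the flat graded deformations of $J$ over
$D$, or over $k[z]$ with $\deg z=1$, are exactly the ideals $(u')$, where
$(u',\psi')$ is a homogeneous lifting of $p$ with $Q(u',\psi')=0$.

Let $Z=\{(u',\psi')\in F: u'\psi+u\psi'=0\}$ be the kernel of the differential
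of $Q$ at $p$. Sending $(u',\psi')$ to the map $u_i\mapsto u'_i$ gives a
surjection $Z\to N_J$. Its kernel consists of the pairs
$(u\alpha,\psi\beta-\alpha\psi)$, where $\alpha$ and $\beta$ are square matrices
over $S$. Indeed, if $u'=u\alpha$, then the columns of $\psi'+\alpha\psi$ are
syzygies of $u$. Hence
\begin{equation}\label{K}
T^1_J=Z/K,\qquad
K=\{\xi(p)+(u\alpha,\psi\beta-\alpha\psi):\ \xi\in\Der_k(S),\ \alpha,\ \beta\}.
\end{equation}

\begin{definition}\label{def}
An \emph{extension} of $J$ is a homogeneous ideal $J'\subset S[z]$, with
$\deg z=1$, such that $z$ is a nonzerodivisor on $S[z]/J'$ and $J'$ reduces to
$J$ modulo $z$. It is \emph{trivial} if $J'=\sigma(JS[z])$ for some
$k[z]$-automorphism $\sigma$ of $S[z]$ which is the identity modulo $z$. The
format $J$ is \emph{non-extendable} if all its extensions are trivial. It is
\emph{minimal} if there is no decomposition $S=S_1[t_1,\dots,t_s]$, with $S_1$
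a weighted polynomial ring and $s\ge1$, such that $J$ is generated by elements
of $S_1$.
\end{definition}

The relation between extensions and deformations of negative weight goes back
to Pinkham \cite{Pi}. We need it in the following form.

\begin{lemma}\label{ext}
The format $J$ has a non-trivial extension if and only if there are $m\ge1$ and
elements $v_j\in F_{-j}$, for $j\ge m$, such that
\begin{equation}\label{exteq}
Q\Big(p+\sum_{j\ge m}z^jv_j\Big)=0\qquad\text{and}\qquad v_m\notin K.
\end{equation}
In this case $v_m\in Z$. In particular, $J$ is non-extendable if
$(T^1_J)_{<0}=0$.
\end{lemma}

\begin{proof}
Every extension is given by a solution $p+\sum_{j\ge m}z^jv_j$ of $Q=0$, and
the coefficient of $z^m$ shows that $v_m\in Z$. Suppose that $v_m\in K$, and
write it as in \eqref{K}. The automorphism $y_i\mapsto y_i-z^m\xi(y_i)$,
followed by the change of basis $(1-z^m\alpha,1-z^m\beta)$, increases $m$.
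Since $F_{-j}=0$ for $j\gg0$, after finitely many steps we reach either
\eqref{exteq} or the pair $p$ itself. In the second case the extension is
trivial.

Conversely, let $J'$ be the extension defined by \eqref{exteq}, and suppose
that $J'=\sigma(JS[z])$ as in Definition~\ref{def}. The map $\sigma$ is
unipotent in each degree, so $\sigma=\exp(\sum_{i\ge1}z^i\xi_i)$ with
$\xi_i\in\Der_k(S)_{-i}$. Since $\sigma$ preserves $JS[z]+(z^m)$, so does its
logarithm. Thus $\xi_i(J)\subset J$ for $i<m$, and
$\exp(-\sum_{i<m}z^i\xi_i)$ preserves $JS[z]$. Composing $\sigma$ with this
automorphism, we may assume that $\sigma\equiv1+z^m\xi$ modulo $z^{m+1}$, for a
derivation $\xi$. Write $v_m=(u',\psi')$. Then
$z^m(u'_i-\xi(u_i))\in J'+(z^{m+1})$. As $z$ is a nonzerodivisor modulo $J'$,
we get $u'_i\equiv\xi(u_i)$ modulo $J$. So $v_m\in K$, a contradiction.
\end{proof}

\begin{lemma}\label{minimal}
If $J$ is minimal, every endomorphism $\tau$ of $S$ with $\tau(J)S=J$ is an
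automorphism.
\end{lemma}

\begin{proof}
The Fitting decomposition of $\tau$ in each degree gives
$S=S_1\oplus\mathfrak a$, where $S_1=\bigcap_m\tau^m(S)$ is a subalgebra and
$\mathfrak a=\bigcup_m\ker\tau^m$ is an ideal. We can therefore choose
homogeneous variables for $S$ each of which lies in $S_1$ or in $\mathfrak a$.
Those lying in $S_1$ generate $S/\mathfrak a\cong S_1$. For $m\gg0$ the
elements $\tau^m(u_i)$ lie in $S_1$, and they generate $J$. By minimality
$S_1=S$. Hence $\tau$ is surjective in each degree, and so bijective.
\end{proof}

\section{Existence of formats}\label{exist}

In this section we show that every ideal of type $(a,b,e)$ has a format with
few variables. Our induction on the degree is modelled on the regularization of
systems of forms in \cite{Sch,AH}, and the expansion at a point is similar to
the shift argument of \cite{Dr}. The difference is that we treat each degree
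only once.

\begin{theorem}\label{factor}
Let $B\subset R$ be a subalgebra generated by $N$ forms of positive degree at
most $e$. Then the inclusion factors as $B\to S\to R$, where $S$ is a weighted
polynomial ring in at most $(eN)^{2^{e-1}}$ variables, all of degree at most
$e$.
\end{theorem}

\begin{proof}
Put $\nu_w(N)=e^{-1}(eN)^{2^{w-1}}$. We prove by induction on $w\le e$ that if
the generators $f_1,\dots,f_N$ have degree at most $w$, then $\nu_w(N)$
variables of degree at most $w$ suffice. For $w=1$ we take $S=B$.

Let $w>1$. Let $V$ be the span of the generators of degree $w$, and let $g$ be
the list of the remaining generators. For a point $q\in k^{n+1}$ write
\[
f_i(q+x)=\sum_jf^{(j)}_{i,q}(x),\qquad f^{(j)}_{i,q}\in R_j .
\]
For a finite set $\Lambda\subset k^{n+1}$, let $B_\Lambda\subset R$ be the
subalgebra generated by $g$ and by all $f^{(j)}_{i,q}$ with $q\in\Lambda$ and
$0<j<w$. Put $V_\Lambda=V\cap B_\Lambda$. Starting from the empty set, add one
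point at a time as long as $V_\Lambda$ can be increased. We obtain a set
$\Lambda$ of at most $N$ points such that
\begin{equation}\label{stable}
V_{\Lambda\cup\{q\}}=V_\Lambda\qquad\text{for every }q\in k^{n+1}.
\end{equation}
Let $h'$ be a basis of $V_\Lambda$, and let $h=(h_1,\dots,h_s)$ complete it to
a basis of $V$. Put $B'=k[g,h']$, so that $B'\subset B_\Lambda$ and $B=B'[h]$.

We \emph{claim} that $h_1,\dots,h_s$ are algebraically independent over $B'$.
If not, take a nonzero $\Phi\in B'[Y_1,\dots,Y_s]$ of least total degree in the
$Y_i$ with $\Phi(h)=0$. Since $k$ has characteristic zero, some
$\partial\Phi/\partial Y_i$ is a nonzero polynomial of smaller degree. So the
elements $c_i=(\partial\Phi/\partial Y_i)(h)$ of $R$ are not all zero, and we
can choose $q$ such that the numbers $c_i(q)$ are not all zero. Expressing the
coefficients of $\Phi$ in terms of $h'$ and $g$, we get a polynomial $\Psi$
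over $k$ with
\[
\Psi\big(h(q+x),\,h'(q+x),\,g(q+x)\big)=0 .
\]
Expand $\Psi$ at the point $(h(q),h'(q),g(q))$ and take the part of degree $w$
in $x$. The forms $g$ have degree less than $w$, so the linear terms of the
expansion contribute $\sum_ic_i(q)h_i$ plus a linear combination of the $h'$.
The terms of higher order contribute products of at least two homogeneous
components of positive degree. Each of these components has degree less than
$w$, and therefore lies in $B_{\{q\}}$. It follows that
$\sum_ic_i(q)h_i\in V_{\Lambda\cup\{q\}}$. This contradicts \eqref{stable} and
proves the claim.

The algebra $B_\Lambda$ is generated by $N'\le N-s+(w-1)N^2$ forms of degree
less than $w$. By induction its inclusion factors as $B_\Lambda\to S'\to R$,
where $S'$ has at most $\nu_{w-1}(N')$ variables. Let $S=S'[Y_1,\dots,Y_s]$
with $\deg Y_i=w$, and map $Y_i$ to $h_i\in R$. By the claim, $B'\to S'$
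extends to a homomorphism $B\to S$ with $h_i\mapsto Y_i$, and the composite
$B\to S\to R$ is the inclusion. The number of variables of $S$ is at most
\[
\nu_{w-1}(N')+s\le\nu_{w-1}(N'+s)\le\nu_{w-1}(eN^2)=\nu_w(N).\qedhere
\]
\end{proof}

The map $S\to R$ need not be flat, or even injective. Nevertheless it gives
regular pull-backs. Fix $(a,b,e)$ and $\rho$ as in Theorem~\ref{main}. Let
$\fG$ be the set of pairs $(S,\cT)$ such that $S$ has at most $\rho$ variables,
all of degree at most $e$, and the general member of $\cT$ has type $(a,b,e)$.

\begin{corollary}\label{cover}
The set $\fG$ is finite. For $n>\rho$, the schemes $X$ with $I_X$ of type
$(a,b,e)$ form an open subset $H_n$ of $\Hi(\PP^n)$, and
\[
H_n\subset\bigcup_{(S,\cT)\in\fG}W_n(\cT).
\]
\end{corollary}

\begin{proof}
Only finitely many rings $S$ occur. In each of them, the lists of at most $a$
forms of degree at most $e$ are parameterized by finitely many affine spaces.
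By generic freeness, the ideals they generate have finitely many Hilbert
functions. So $\fG$ is finite.

Let $I\subset R$ have type $(a,b,e)$, with minimal presentation $(u_I,\psi_I)$.
These two matrices have at most $a(b+1)$ nonzero entries, all of positive
degree at most $e$. Apply Theorem~\ref{factor} to the algebra $B$ generated by
the entries. The identity $u_I\psi_I=0$ holds in $B$. We thus get
$\varphi:S\to R$ and matrices $(u,\psi)$ over $S$ such that $u\psi=0$ and
$\varphi(u,\psi)=(u_I,\psi_I)$. Let $J=(u)$, so that $J^\varphi=I$. The module
$\Tor_1^S(S/J,R)$ is the quotient of the syzygy module of $u_I$ by the
submodule generated by the images of the syzygies of $u$. It vanishes, because
the columns of $\psi_I$ are among these images. By Lemma~\ref{regular}, $I$ is
a regular pull-back of $J$.

In particular $J$ has type $(a,b,e)$, so $(S,\cT)\in\fG$ for any component
$\cT$ containing $J$. Moreover $\depth R/I\ge n+1-\rho\ge2$. Hence the open set
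of ideals of type $(a,b,e)$ in $\Hi_R$ is identified with $H_n$, and it is open
in $\Hi(\PP^n)$.
\end{proof}

\section{Smoothness and dimension of the locus of a format}\label{smooth}

We now solve problems (1)--(3) and deduce Theorem~\ref{main}. A non-extendable
format may well have $(T^1_J)_{<0}\ne0$, and then its pull-backs have first
order deformations which leave the format. The next result shows that this
cannot happen along an arc.

\begin{proposition}\label{arc}
Let $J\subset S$ be non-extendable, with presentation $p$, and let
$\varphi:S\to P$ be admissible. Let $I_\lambda\subset P\otimes D$ be the
deformation of $\varphi(J)P$ given by a lifting $p_\lambda$ of $\varphi(p)$
with $Q(p_\lambda)=0$.
\begin{itemize}
\item[(i)] There are a flat graded deformation $J_\lambda\subset S\otimes D$ of
$J$ and a $D$-algebra homomorphism $\varphi_\lambda:S\otimes D\to P\otimes D$
lifting $\varphi$, such that $\varphi_\lambda(J_\lambda)$ generates
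$I_\lambda$.
\item[(ii)] Suppose that $P=P_1[t_1,\dots,t_s]$, that $\varphi(S)\subset P_1$,
and that $p_\lambda\equiv\varphi(p)$ modulo $(t_1,\dots,t_s)$. Then we can take
$J_\lambda=J\otimes D$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose a graded $k$-subspace $E\subset F$ with $F=K\oplus E$, and a basis
$(g_\gamma)$ as in \eqref{basis}.

\vskip 2mm\noindent\emph{Step 1. A normal form.} We show that there are a
lifting $\varphi_\lambda$ of $\varphi$, a change of basis $(A,B)$ over
$P\otimes D$ which is the identity modulo $\lambda$, and elements
$v_\gamma\in E_{-|\gamma|}\otimes\lambda D$, such that
\begin{equation}\label{normal}
p_\lambda\cdot(A,B)=\varphi_\lambda(p)+\sum_\gamma\varphi_\lambda(v_\gamma)\,g_\gamma .
\end{equation}
The sum is finite, since $F_{-j}=0$ for $j\gg0$. The trivial choices satisfy
\eqref{normal} modulo $\lambda$. Suppose that it holds modulo $\lambda^m$. By
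\eqref{basis}, the left side minus the right side is congruent modulo
$\lambda^{m+1}$ to $\lambda^m\sum_\gamma\varphi(\epsilon_\gamma)g_\gamma$, with
$\epsilon_\gamma\in F_{-|\gamma|}$. Using \eqref{K}, write
\[
\epsilon_\gamma=\xi_\gamma(p)+(u\alpha_\gamma,\psi\beta_\gamma-\alpha_\gamma\psi)
+\eta_\gamma,\qquad\eta_\gamma\in E_{-|\gamma|}.
\]
Add $\lambda^m\sum_\gamma\varphi(\xi_\gamma(y_i))g_\gamma$ to
$\varphi_\lambda(y_i)$, and add $\lambda^m\eta_\gamma$ to $v_\gamma$. Subtract
$\lambda^m\sum_\gamma\varphi(\alpha_\gamma)g_\gamma$ from $A$ and
$\lambda^m\sum_\gamma\varphi(\beta_\gamma)g_\gamma$ from $B$. Now
\eqref{normal} holds modulo $\lambda^{m+1}$, and we pass to the limit.

In the situation of (ii), take for the $g_\gamma$ the products of an $S$-basis
of $P_1$ with the monomials in the $t_i$. By induction on $m$, all errors lie
in the ideal $(t_1,\dots,t_s)$, and all corrections can be chosen in it. Hence
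$v_0=0$ in this case.

\vskip 2mm\noindent\emph{Step 2. We have $v_\gamma=0$ for all $\gamma\ne0$.}
Regard $P\otimes D$ as an algebra over $S\otimes D$ through $\varphi_\lambda$.
By Nakayama's lemma, applied in each degree, $(g_\gamma)$ is still a basis.
Write
\[
g_\gamma g_{\gamma'}=\sum_{|\mu|\le|\gamma|+|\gamma'|}
c^{\mu}_{\gamma\gamma'}\,g_\mu,\qquad
c^{\mu}_{\gamma\gamma'}\in S_{|\gamma|+|\gamma'|-|\mu|}\otimes D.
\]
The coefficients with $|\mu|=|\gamma|+|\gamma'|$ lie in $D$, and they reduce
modulo $\lambda$ to the structure constants of $\ov P$. By \eqref{normal},
\begin{equation}\label{Qzero}
Q\Big(p+\sum_\gamma v_\gamma g_\gamma\Big)=0 .
\end{equation}

Suppose that $v_\gamma\ne0$ for some $\gamma\ne0$, and set
\[
\kappa=\min_{\gamma\ne0}\ \frac{\operatorname{ord}_\lambda v_\gamma}{|\gamma|}>0 .
\]
After adjoining a root of $\lambda$ and renaming it $\lambda$, we may assume
that $\kappa$ is an integer. Put $g^*_\gamma=\lambda^{\kappa|\gamma|}g_\gamma$
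and $v^*_\gamma=\lambda^{-\kappa|\gamma|}v_\gamma$. Then
$v^*_\gamma\in E\otimes D$. The reductions $\ov v_\gamma\in E_{-|\gamma|}$ of
these elements modulo $\lambda$ are not all zero, and $\ov v_0=0$. We have
\[
g^*_\gamma g^*_{\gamma'}=\sum_\mu\lambda^{\kappa(|\gamma|+|\gamma'|-|\mu|)}
c^{\mu}_{\gamma\gamma'}\,g^*_\mu .
\]
So the free $(S\otimes D)$-module $P^*$ spanned by the $g^*_\gamma$ is a
subalgebra of $P\otimes D$, and $P^*/\lambda P^*\cong S\otimes_k\ov P$ as
$S$-algebras. Since $v_\gamma g_\gamma=v^*_\gamma g^*_\gamma$, equation
\eqref{Qzero} holds over $P^*$. Reducing it modulo $\lambda$ gives
\[
Q\Big(p+\sum_{\gamma\ne0}\ov v_\gamma\otimes\ov g_\gamma\Big)=0
\qquad\text{over }S\otimes_k\ov P .
\]

The sum $\sum\ov v_\gamma\otimes\ov g_\gamma$ is a nonzero element of
$E\otimes_k\ov P$. As $\ov P$ is reduced, it has a nonzero value at some closed
point $q\in\Spec\ov P$. Apply the homomorphism $\ov P\to k[z]$ which sends a
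homogeneous element $g$ to $g(q)z^{\deg g}$. We obtain a solution
$p+\sum_{j\ge1}z^jv'_j$ of $Q=0$, where the $v'_j\in E_{-j}$ are not all zero.
The first nonzero $v'_j$ is not in $K$, because $E\cap K=0$. By
Lemma~\ref{ext}, $J$ has a non-trivial extension, contrary to our assumption.

\vskip 2mm\noindent\emph{Step 3.} Equation \eqref{Qzero} now says that
$Q(p+v_0)=0$ over $S\otimes D$. Thus $p+v_0$ defines a flat deformation
$J_\lambda$ of $J$, and by \eqref{normal} its image under $\varphi_\lambda$
generates $I_\lambda$. In the situation of (ii) we have $v_0=0$, so
$J_\lambda=J\otimes D$.
\end{proof}

\begin{theorem}\label{three}
Let $S$ be a weighted polynomial ring in $r$ variables, let $\cT$ be an
irreducible component of $\Hi_S$, and let $n>r$.
\begin{itemize}
\item[(1)] The dimension of $W_n(\cT)$ is given by \eqref{dimformula}.
\item[(2)] The following are equivalent:
\begin{itemize}
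\item[(a)] $\ov{W_n(\cT)}$ is an irreducible component of $\Hi(\PP^n)$;
\item[(b)] the general $J\in\cT$ is non-extendable;
\item[(c)] some $J\in\cT$ lying on no other component of $\Hi_S$ is
non-extendable.
\end{itemize}
\item[(3)] $\ov{W_n(\cT)}$ is a generically smooth component of $\Hi(\PP^n)$ if
and only if $\Hi_S$ is generically smooth along $\cT$ and $(T^1_J)_{<0}=0$ for
a general $J\in\cT$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $W=\ov{W_n(\cT)}$, with its reduced structure. Take a general
$(J,\varphi)\in U$ and let $X$ be defined by $J^\varphi$. Since $\varphi$ is
flat, we have $H^0(\cN_X)=(N_J\otimes_SR)_0$, and $\Theta_J\otimes_SR$ is a
submodule of $N_J\otimes_SR$. By generic smoothness, the tangent space $T_XW$
is the image of $d\pi$. By the chain rule, the variations of $\varphi$
contribute $(\Theta_J\otimes_SR)_0$ to this image. The variations of $J$
contribute $T_J\cT\otimes1$. Since $(\Theta_J)_0\subset T_J\cT$, we get from
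\eqref{basis}
\begin{equation}\label{tangent}
T_XW=(T_J\cT\otimes1)\oplus\bigoplus_{\gamma\ne0}(\Theta_J)_{-|\gamma|}\otimes g_\gamma .
\end{equation}
Thus $\dim W=\delta+\dim(\Theta_J\otimes_SR)_0$. By flatness, the Hilbert
series of $\Theta_J\otimes_SR$ is $(1-t)^{-n-1}\sum_j\theta_jt^{-j}$. This
proves (1).

It also follows from \eqref{tangent} that
\begin{equation}\label{excess}
h^0(\cN_X)-\dim W=\big(\dim(N_J)_0-\dim\cT\big)
+\sum_{j\ge1}\dim(T^1_J)_{-j}\cdot\dim\ov R_j .
\end{equation}
All terms on the right are non-negative, and $\ov R_j\ne0$ for all $j\ge0$. The
left side vanishes exactly when $W$ is a generically smooth component. This
proves (3).

We turn to (2). Assume (a). Since $X$ is general, $W$ is the only component
through $X$. Suppose that $J$ has a non-trivial extension, and take a solution
of \eqref{exteq}. Choose a linear form $\ell\in R$ which is nonzero in the
domain $\ov R$. The pair
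$\varphi(p)+\sum_{j\ge m}\lambda^j\ell^j\varphi(v_j)$ defines an arc
$\Spec D\to\Hi(\PP^n)$ through $X$. This arc factors through $W$, because $D$
is a domain. It is constant modulo $\lambda^m$, so its coefficient of
$\lambda^m$ is a tangent vector to $W$. This vector is the image of
$v_m\otimes\ell^m$ in $(N_J\otimes_SR)_0$. Consider its class in
\[
(T^1_J\otimes_SR)_0=\bigoplus_\gamma(T^1_J)_{-|\gamma|}\otimes g_\gamma .
\]
Since $v_m\notin K$ and $\ell^m\ne0$ in $\ov R$, this class has a nonzero
component with $|\gamma|=m$. This contradicts \eqref{tangent}. So (a) implies
(b), and (b) clearly implies (c).

Now let $J$ be as in (c), let $\varphi:S\to R$ be admissible, and let $X$ be
defined by $J^\varphi$. If $W$ is not a component, there is an irreducible
curve in $\Hi(\PP^n)$ through $X$ which is not contained in $W$. It gives an
arc through $X$ whose generic point is not in $W$. By Proposition~\ref{arc}(i),
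this arc comes from a pair $(J_\lambda,\varphi_\lambda)$. The arc $J_\lambda$
lies in $\cT$, because $\cT$ is the only component through $J$. Hence
$(J_\lambda,\varphi_\lambda)$ is an arc in $U$, and its image lies in $W$. This
contradiction proves (a).
\end{proof}

The second consequence of Proposition~\ref{arc} is that a scheme determines its
format.

\begin{proposition}\label{unique}
Let $J\subset S$ and $J'\subset S'$ be minimal non-extendable formats. Suppose
that $J^\varphi=(J')^{\varphi'}$ for admissible homomorphisms $\varphi:S\to R$
and $\varphi':S'\to R$. Then there is an isomorphism $S\to S'$ carrying $J$
onto $J'$.
\end{proposition}

\begin{proof}
Let $p$ and $p'$ be minimal presentations of $J$ and $J'$. Their images are
minimal presentations of the same ideal, so $\varphi(p)=\varphi'(p')\cdot(A,B)$
for a change of basis $(A,B)$ over $R$. Write $S'=k[y'_1,\dots,y'_s]$, and let
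$P=R[t_1,\dots,t_s]$ with $\deg t_i=\deg y'_i$. The composite $S\to R\to P$ is
admissible. Define $\varphi'_\lambda:S'\to P\otimes D$ by
$y'_i\mapsto\varphi'(y'_i)+\lambda t_i$, and apply Proposition~\ref{arc}(ii) to
$p_\lambda=\varphi'_\lambda(p')\cdot(A,B)$. We obtain $\varphi_\lambda$ such
that $\varphi_\lambda(J)$ and $\varphi'_\lambda(J')$ generate the same ideal of
$P\otimes D$.

Now apply the $D$-algebra homomorphism $P\otimes D\to S'\otimes k((\lambda))$
given by $x_i\mapsto0$ and $t_i\mapsto y'_i/\lambda$. It turns
$\varphi'_\lambda$ into the natural inclusion of $S'$. Hence, over
$k((\lambda))$, there is a homomorphism $\tau:S\to S'$ with $\tau(J)S'=J'$. The
homomorphisms with this property form a locally closed subscheme of an affine
space over $k$. It is non-empty, so there is such a $\tau$ over $k$. By
symmetry there is $\tau':S'\to S$ with $\tau'(J')S=J$. By Lemma~\ref{minimal},
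both $\tau'\tau$ and $\tau\tau'$ are automorphisms. So $\tau$ is an
isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n>\rho$. We first show that every component $Y$ of $\Hi(\PP^n)$ which
meets $H_n$ equals $\ov{W_n(\cT)}$ for some $(S,\cT)\in\fF\cap\fG$. By
Corollary~\ref{cover}, $Y\cap H_n$ is dense in $Y$ and is covered by the
finitely many irreducible sets $W_n(\cT)$ with $(S,\cT)\in\fG$. So $Y$ is the
closure of one of them. Choose such a pair $(S,\cT)$ with the least number $r$
of variables. By Theorem~\ref{three}, the general $J\in\cT$ is non-extendable.

Suppose that the non-minimal formats are dense in $\cT$. Then the admissible
pull-backs of non-minimal members of $\cT$ of type $(a,b,e)$ are dense in $Y$.
Each of them is a flat pull-back of a format of the same type in fewer than $r$
variables. So $Y$ is the closure of $W_n(\cT_1)$ for one of the finitely many
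$(S_1,\cT_1)\in\fG$ with fewer than $r$ variables. This contradicts the choice
of $r$. Hence the general $J\in\cT$ is minimal, and $(S,\cT)\in\fF$.

Next let $(S,\cT)$ and $(S',\cT')$ be in $\fF$, let $n$ exceed the number of
variables of both rings, and suppose that $\ov{W_n(\cT)}=\ov{W_n(\cT')}$. A
general point of this set has ideal $J^\varphi=(J')^{\varphi'}$, where
$J\in\cT$ and $J'\in\cT'$ are general and $\varphi,\varphi'$ are admissible. By
Proposition~\ref{unique}, $S=S'$ and $J'$ lies in the $\Aut(S)$-orbit of $J$,
which is contained in $\cT$. Since $J'$ lies on only one component of $\Hi_S$,
we get $\cT=\cT'$.

Finally, let $(S,\cT)\in\fF$ be arbitrary, and take $n$ larger than both $\rho$
and the number of variables of $S$. By Theorem~\ref{three}, $\ov{W_n(\cT)}$ is
a component, and it meets $H_n$. The preceding paragraphs show that
$(S,\cT)\in\fG$. Thus $\fF\subset\fG$, so $\fF$ is finite and its rings have at
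most $\rho$ variables. For every $n>\rho$ the map in (i) is therefore well
defined, by Theorem~\ref{three}(2), and we have shown that it is surjective and
injective. Statements (ii) and (iii) follow from Theorem~\ref{three}(1) and
(3).
\end{proof}

The codimension and the degree of a regular pull-back are determined by the
graded Betti numbers of the format. We call them the codimension and the degree
of the format.

\begin{corollary}\label{acm}
Let $c\ge2$, $d\ge1$ and $n>(cd)^{3\cdot2^d}$. The components of $\Hi(\PP^n)$
which contain an ACM scheme of codimension $c$ and degree $d$ are in bijection
with the pairs $(S,\cT)$ whose general member is a minimal non-extendable
Cohen--Macaulay format of codimension $c$ and degree $d$. Their dimension and
generic smoothness are given by Theorem~\ref{main}{\rm(ii)} and {\rm(iii)}.
\end{corollary}

\begin{proof}
An artinian reduction of $R/I_X$ is a quotient of length $d$ of a polynomial
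ring in $c$ variables, and it vanishes in degrees $\ge d$. Its $i$-th Koszul
homology has dimension at most $\binom ci d$ and lies in degrees at most
$d-1+i$. So $I_X$ has type $(a,b,e)=(cd,\binom c2d,d+1)$. Since
$ea(b+1)\le(cd)^3$, we have $\rho\le(cd)^{3\cdot2^d}$. Being Cohen--Macaulay is
an open condition, and it holds for a format if and only if it holds for its
regular pull-backs. We conclude by Theorem~\ref{main}.
\end{proof}

\begin{corollary}\label{var}
For all $c$ and $d$ there is an integer $n_0(c,d)$ such that, for
$n>n_0(c,d)$, the components of $\Hi(\PP^n)$ which contain an integral scheme
of codimension $c$ and degree $d$ are in bijection with the pairs $(S,\cT)$
whose general member is a minimal non-extendable prime format of codimension
$c$ and degree $d$. Their dimension and generic smoothness are given by
Theorem~\ref{main}{\rm(ii)} and {\rm(iii)}.
\end{corollary}

\begin{proof}
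Such a scheme $X$ is cut out set-theoretically by forms of degree $d$, so $I_X$
is a minimal prime of an ideal generated by $c$ forms of degree $d$. By
\cite[Theorem~D]{AH}, the number and the degrees of the generators of such a
prime, and of its syzygies, are bounded in terms of $c$ and $d$ (cf.\
\cite{CCMPV}). Thus $I_X$ has a type $(a,b,e)$ depending only on $c$ and $d$.

It remains to see that $J^\varphi$ is prime if and only if $J$ is, when
$\varphi$ is admissible and $\ov R$ is a domain. The ring $S/J$ is a subring of
$R/J^\varphi$, which gives one implication. For the other, filter $R/J^\varphi$
by the $S$-submodules spanned by the $g_\gamma$ with $|\gamma|\le j$. The
associated graded ring is $(S/J)\otimes_k\ov R$, and this is a domain if $J$ is
prime.
\end{proof}

\begin{remark}
The format can be seen on the general member $X$ of the component. Since
$\ov R$ is reduced of positive dimension, there are points of $X$ at which the
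forms $\varphi(y_i)$ vanish and have independent differentials. At such a point
the singularity of $X$ is the vertex of $\Spec S/J$, up to a smooth factor.
Note also that, by \eqref{excess}, a nonzero $(T^1_J)_{<0}$ makes the excess
dimension of the tangent space grow with $n$.
\end{remark}

\section{Examples and questions}

We illustrate the results with the determinantal locus, a non-reduced
component, and a case where $n$ is too small.

\begin{example}
Let $t,c\ge2$, and let $J$ be the ideal of maximal minors of a generic
$t\times(t+c-1)$ matrix $(y_{ij})$ with $\deg y_{ij}=a_j-b_i>0$. Then $T^1_J=0$
by \cite[Theorem~15.10]{BV}. Hence $\Hi_S$ is smooth at $J$, the component
$\cT$ through $J$ is the closure of its orbit, and $\delta=0$. By
Theorem~\ref{three}, the closure of the determinantal locus
$W(\underline b;\underline a)$ of \cite{KM11} is a generically smooth component
for $n>t(t+c-1)$. For this particular format the conclusion is known in the
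much larger range $n-c\ge2$ \cite{K14}.
\end{example}

\begin{example}
Let $J$ be the ideal of an elliptic normal curve $C\subset\PP^{d-1}$ of degree
$d\ge10$. An extension of $J$ defines an arithmetically Gorenstein surface of
degree $d$ in $\PP^d$ with dualizing sheaf $\cO(-1)$. It has a smooth
hyperplane section, so it is normal. Since $d>9$, it is a cone over $C$ by
\cite{HW}. Thus $J$ is non-extendable. On the other hand,
\[
\dim(N_J)_{-1}=h^0(\cN_C(-1))\ge\chi(\cN_C(-1))=2d,
\qquad\dim(\Theta_J)_{-1}\le d,
\]
so $(T^1_J)_{-1}\ne0$. By Theorem~\ref{three}, for every $n>d$ the cones over
such curves, of codimension $d-2$ in $\PP^n$, are dense in a generically
non-reduced component. For two-dimensional cones this phenomenon goes back to
\cite{Pi}. The example shows that the answers to problems (2) and (3) are
different.
\end{example}

\begin{example}\label{quartic}
The ideals of the Segre variety $\PP^1\times\PP^3\subset\PP^7$ and of the
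Veronese surface in $\PP^5$ are minimal formats of type $(6,8,3)$, and both are
classically known to be non-extendable. They give two different components for
large $n$. For $n=4$ their general pull-backs are the rational normal quartics,
so they give the same component. Hence Theorem~\ref{main}(i) needs some lower
bound on $n$.
\end{example}

We do not know the true size of this lower bound. Our $\rho$ provides a format
for every scheme of the given type, whereas the classification only needs one
for the general member of each component.

\begin{question}
Is the number of variables of a minimal non-extendable Cohen--Macaulay format
of codimension $c$ and degree $d$ bounded by a polynomial in $c$ and $d$?
\end{question}

Characteristic zero was used in Lemma~\ref{ext}, in Theorem~\ref{factor}, and
for generic smoothness in Theorem~\ref{three}.

\begin{question}
Does Theorem~\ref{factor} hold in positive characteristic, with a bound which
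is polynomial in $N$ for fixed $e$?
\end{question}

\end{document}
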